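\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tDiff}{\widetilde{\Diff}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Fluxn}{\Flux_{\partial}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Gn}{G_{\partial}}
\newcommand{\tgamma}{\widetilde{\gamma}}

\title[Twisted Hamiltonians and Flux Homomorphisms]{Twisted Hamiltonians and Flux Homomorphisms on Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

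\begin{document}

\begin{abstract}
Kim and Maruyama proved that the kernel of the flux homomorphism of a compact non-orientable surface with boundary is a simple group. We give a short proof. Moser's method identifies the kernel with the group generated by twisted Hamiltonians, and the connectedness of the orientation cover shows that this group is simple. We also obtain their formula relating the flux to the Euler class from a single integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Homomorphisms on groups of area-preserving diffeomorphisms obstruct the extension of group actions from the boundary of a surface to its interior. The basic example is the Calabi invariant of the disk. Tsuboi \cite{Tsuboi} showed that it computes the Euler number of a surface group action on the boundary circle, and Bowden \cite{Bowden} expressed this as a transgression in group cohomology.

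Kim and Maruyama \cite{KM} discovered that, on a non-orientable surface, the flux takes over this role and no Calabi invariant is left on its kernel. Let $N$ be a compact surface with boundary and $\omega$ an area density. Consider the $\omega$-preserving diffeomorphisms that are the identity near $\partial N$, and let $\Gn(N)$ be the identity component of this group in the $C^\infty$-topology. The flux homomorphism is
\[
\Fluxn\colon \Gn(N)\to H^1(N,\partial N;L),\qquad \Fluxn(g)=[\eta-g^*\eta],
\]
where $L$ is the orientation bundle and $d\eta=\omega$ (see Section~\ref{Sec:prelim}). Our main purpose is to give a short proof of the following theorem.

\begin{thm}[Simplicity of $\ker(\Fluxn)$, \cite{KM}]\label{Thm:simplicity}
If $N$ is compact, connected and non-orientable, and $\partial N\neq\varnothing$, then $\ker(\Fluxn)$ is a simple group for every area density $\omega$.
\end{thm}

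The proof in \cite[Sections 4--6]{KM} cuts $N$ along a system of arcs and uses Poincar\'e duality to interpret the flux as the area swept across them. Elements of the kernel are then fragmented by two excision lemmas. This step needs the smooth path-connectedness of the kernel, Moser's theorem for manifolds with corners, and the connectedness of the area-preserving group of the disk. The fragments are modified by the Cell Division Trick so that their Calabi invariants vanish, fragmented again with control of these invariants, and finally treated by Thurston's commutator argument. The recent fragmentation lemma of Brandenbursky \cite{Brandenbursky} for closed non-orientable surfaces is deduced from that of \cite{KM}.

We work instead with Hamiltonians that are sections of $L$. On a surface $S$ without boundary, those with compact support generate a group $\Ham(S)$. An explicit Moser flow shows that $\ker(\Fluxn)=\Ham(\Int N)$ (Proposition~\ref{Prop:kernel}). Theorem~\ref{Thm:simplicity} is therefore a case of the next statement, which also covers closed surfaces and surfaces of infinite type.

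\begin{thm}\label{Thm:ham}
Let $S$ be a connected non-orientable surface without boundary, with an area density. Then $\Ham(S)$ is simple.
\end{thm}

The idea is to pass to the quotient $Q$ by a non-trivial normal subgroup before fragmenting. On each small oriented disk, the quotient map factors through the Calabi invariant and gives a homomorphism $c\colon\RR\to Q$. Moving the disk does not change $c$, and reversing its orientation replaces $c(t)$ by $c(-t)$. Since the orientation cover is connected, $c$ is trivial. We thus never need to control the Calabi invariants of fragments, and a partition of unity provides all the fragmentation that is required.

Apart from calculus on manifolds, the proof uses one result: Banyaga's theorem that, on the standard oriented disk, the kernel of the Calabi invariant is the commutator subgroup (Theorem~\ref{Thm:Banyaga}). The proof in \cite[Section 6]{KM} also relies on this theorem. We use no result of \cite{KM}.

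The other theorem of \cite{KM} also has a short proof. Let $G(N)$ be the identity component of the group of all $\omega$-preserving diffeomorphisms. Suppose that $\partial N=S^1$, and let $p\colon G(N)\to\Diff_0(S^1)$ be the restriction map. For a closed $1$-form $\lambda$ on $N$, put
\[
F_\lambda(h)=\int_N(\eta-h^*\eta)\wedge\lambda\quad (h\in G(N)),\qquad
A=\int_N\omega,\qquad B=\int_{\partial N}\lambda .
\]
The \emph{$\lambda$-flux} $\Flux_\lambda$ is the restriction of $F_\lambda$ to $\ker p$.

\begin{thm}[Transgression formula, {\cite[Section 3]{KM}}]\label{Thm:transgression}
Let $N$ be a compact connected surface with $\partial N=S^1$. Then $p$ is surjective, $\Flux_\lambda$ is a $G(N)$-conjugation invariant homomorphism, and
\[
\delta F_\lambda(h_1,h_2)=\chi(p(h_1),p(h_2))
\]
for a cocycle $\chi$ representing $AB\cdot\eu\in H^2(\Diff_0(S^1);\RR)$. That is, $\Flux_\lambda$ transgresses to $AB$ times the Euler class.
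\end{thm}

\begin{rmk}
The constant is non-zero exactly when $B\neq0$. If $N$ is non-orientable, then $H_2(N,\partial N;\RR)=0$. Hence $[\partial N]\ne0$ in $H_1(N;\RR)$, and there are forms $\lambda$ with $B\neq 0$.
\end{rmk}

Several ingredients come from earlier work. The observation that non-orientability makes local Calabi invariants cancel is due to Kim and Maruyama; it underlies their Cell Division Trick. Fragmentation by a partition of unity is Banyaga's method \cite{Banyaga78,Banyaga97}, and the use of displaced supports is classical (see \cite{Epstein}). Applying Moser's method \cite{Moser} to primitives is standard for Liouville manifolds (see \cite[Chapter 11]{CE}). Twisted functions were used to study area-preserving groups of non-orientable surfaces in \cite{IKK}, and Banyaga's theory was extended to another twisted setting, that of locally conformal symplectic forms, in \cite{HR}. The homomorphism $m$ in Section~\ref{Sec:transgression} is a form of the mass flow \cite{Fathi}.

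\subsection*{Organization}
Section~\ref{Sec:prelim} fixes the notation. Section~\ref{Sec:transgression} proves Theorem~\ref{Thm:transgression} and is not used afterwards. We identify $\ker(\Fluxn)$ in Section~\ref{Sec:kernel}, fragment its elements in Section~\ref{Sec:frag}, and prove Theorems~\ref{Thm:ham} and~\ref{Thm:simplicity} in Section~\ref{Sec:simplicity}.

\section{Preliminaries}\label{Sec:prelim}

Throughout, $N$ is a compact connected surface with non-empty boundary and $S$ is a surface without boundary. Isotopies are smooth and start at the identity.

\subsection{Twisted differential forms}
The \emph{orientation cover} $\widehat X$ of a surface $X$ consists of the pairs $(x,o)$, where $o$ is an orientation of $T_xX$. It is canonically oriented, and it is connected if $X$ is connected and non-orientable. A \emph{twisted form} on $X$, or form with values in $L$, is a form on $\widehat X$ that changes sign under the involution $(x,o)\mapsto(x,-o)$. An orientation $o$ of an open set $U\subset X$ turns a twisted form $\alpha$ into an ordinary form $\alpha_o$ on $U$, and $\alpha_{-o}=-\alpha_o$.

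Diffeomorphisms and vector fields lift canonically to $\widehat X$, so pullbacks, contractions and Cartan's formula work as usual. The integral of a twisted $2$-form is half of its integral over $\widehat X$. It is invariant under all diffeomorphisms of $X$ and obeys Stokes' theorem.

An \emph{area density} is a positive twisted $2$-form. Contraction with it is an isomorphism from vector fields to twisted $1$-forms. We fix an area density $\omega$ on each surface. On $N$ we also fix a twisted $1$-form $\eta$ with $d\eta=\omega$: since $H^2(\widehat N;\RR)=0$, we may take the anti-invariant part of any primitive on $\widehat N$.

\subsection{Flux homomorphism}
The group $H^*(N,\partial N;L)$ is the cohomology of the twisted forms whose pullback to $\partial N$ is zero. So $g\in\Gn(N)$ has zero flux if and only if
\begin{equation}\label{eq:zeroflux}
\eta-g^*\eta=df
\end{equation}
for a twisted function $f$ vanishing on $\partial N$. As $df=0$ on a collar of $\partial N$, such an $f$ has compact support in $\Int N$.

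\subsection{Twisted Hamiltonians}
A \emph{Hamiltonian} on an open set $U\subset S$ is a smooth family $H=(H_t)_{t\in[0,1]}$ of twisted functions supported in a common compact subset of $U$. The vector field $X_t$ given by $i(X_t)\omega=dH_t$ generates an $\omega$-preserving isotopy $\varphi_H^t$ of $S$. We write $\Ham(U)$ for the set of all time-one maps $\varphi_H^1$. By the chain rule,
\begin{equation}\label{eq:difference}
(\varphi_H^t)^{-1}\varphi_K^t\quad\text{is generated by}\quad(\varphi_H^t)^*(K_t-H_t).
\end{equation}
In particular, $\Ham(U)$ is a group.

\subsection{Local Calabi invariant}
By a \emph{disk} we mean an open subset of $S$ with an area-preserving diffeomorphism onto a round open disk in $\RR^2$. Disks form a basis of the topology by Darboux's theorem. Once an orientation $o$ of a disk $U$ is chosen, $\Ham(U)$ is the usual compactly supported Hamiltonian group of $(U,\omega_o)$.

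\begin{thm}[Banyaga \cite{Banyaga78}; see also {\cite[Chapter 4]{Banyaga97}}]\label{Thm:Banyaga}
For an oriented disk $(U,o)$, the Calabi invariant
\[
\Cal_{U,o}(\varphi_H^1)=\int_0^1\Big(\int_{(U,o)}(H_t)_o\,\omega_o\Big)\,dt
\]
is a well-defined surjective homomorphism $\Ham(U)\to\RR$, and its kernel is the commutator subgroup of $\Ham(U)$.
\end{thm}

The inner integral is that of the function $(H_t)_o$ against the area measure, and this measure does not depend on $o$. Hence, for disks $V\subset U$,
\begin{equation}\label{eq:calabi}
\Cal_{U,o}|_{\Ham(V)}=\Cal_{V,o}\qquad\text{and}\qquad\Cal_{U,-o}=-\Cal_{U,o}.
\end{equation}

\subsection{Euler class}\label{Sec:euler}
The coboundary of a real function $y$ on a group is $\delta y(g,h)=y(g)+y(h)-y(gh)$. Let $S^1=\RR/\ZZ$, and let $\tDiff_0(S^1)$ consist of the diffeomorphisms of $\RR$ commuting with $T(\theta)=\theta+1$. Suppose that $b\colon\tDiff_0(S^1)\to\RR$ satisfies $b(T\tgamma)=b(\tgamma)+\kappa$ for a constant $\kappa$. Then $-\delta b$ descends to a cocycle on $\Diff_0(S^1)$. Its class depends only on $\kappa$, because the difference of two such functions descends. For $\kappa=1$ this class is the real \emph{Euler class} $\eu$, so in general it is $\kappa\cdot\eu$.

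\section{Transgression of $\Flux_\lambda$}\label{Sec:transgression}

We show that, after lifting the boundary values to $\RR$, the map $F_\lambda$ is a homomorphism minus a boundary term. Take a collar $S^1\times[0,1)$ of $\partial N$ with coordinates $(\theta,s)$. We orient it by $d\theta\wedge ds$ and regard twisted forms on it as ordinary forms. Then $\int_{S^1}\eta=A$.

\begin{proof}[Proof of Theorem~\ref{Thm:transgression}]
For the surjectivity of $p$ we extend vector fields, as in \cite{Tsuboi,KM}. Write $\omega=w\,d\theta\wedge ds$, and let $\xi_t\,\partial_\theta$ generate an isotopy of $S^1$. Put $H_t=s\beta(s)w(\theta,0)\xi_t(\theta)$, where $\beta$ has compact support in $[0,1)$ and $\beta(0)=1$. The vector field given by $i(X_t)\omega=dH_t$ equals $\xi_t\,\partial_\theta$ along $\partial N$. Its flow lies in $G(N)$ and extends the given isotopy.

Let $E$ be the group of pairs $e=(h,\tgamma)\in G(N)\times\tDiff_0(S^1)$ in which $\tgamma$ lifts $\gamma=p(h)$. Let $\Psi\colon\RR\to\RR$ be a primitive of the lift of $\lambda|_{\partial N}$, so that $\Psi\circ T=\Psi+B$. Since $h$ acts trivially on $H^1(N;\RR)$ and $\partial N$ is connected, there is a unique function $u_e$ on $N$ with
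\[
du_e=h^*\lambda-\lambda,\qquad u_e|_{\partial N}=\Psi\circ\tgamma-\Psi .
\]
Uniqueness gives $u_{e_1e_2}=u_{e_1}\circ h_2+u_{e_2}$. Therefore $m(e)=\int_Nu_e\,\omega$ is a homomorphism on $E$. From $\int_N\eta\wedge\lambda=\int_Nh^*\eta\wedge h^*\lambda$ and Stokes' theorem, we get
\begin{equation}\label{eq:split}
F_\lambda(h)=\int_Nh^*\eta\wedge du_e=m(e)-b(\tgamma),
\quad\text{where}\quad
b(\tgamma)=\int_{S^1}(\Psi\circ\tgamma-\Psi)\,\gamma^*\eta .
\end{equation}
Thus $\Flux_\lambda(g)=m(g,\id)$ is a conjugation invariant homomorphism on $\ker p$, and $\delta F_\lambda(h_1,h_2)=-\delta b(\tgamma_1,\tgamma_2)$. Since $b(T\tgamma)=b(\tgamma)+AB$, Section~\ref{Sec:euler} shows that $-\delta b$ descends to a cocycle $\chi$ representing $AB\cdot\eu$.
\end{proof}

\begin{rmk}
The Tsuboi-type formula of \cite{KM} can be read off from \eqref{eq:split}. Suppose that $\phi_i,\psi_i\in G(N)$ extend the standard generators of a surface group action on $S^1$, and lift them to $E$. The product of the commutators of the lifts is $(\prod_i[\phi_i,\psi_i],T^n)$, where $n$ is the Euler number of the action, up to the sign convention. As $m$ vanishes on commutators, $\Flux_\lambda(\prod_i[\phi_i,\psi_i])=-nAB$.
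\end{rmk}

\section{Twisted Hamiltonians and $\Fluxn$}\label{Sec:kernel}

In this section $S=\Int N$. The first lemma converts the topological definition of $\Gn(N)$ into a statement about isotopies. The isotopy it gives need not preserve $\omega$.

\begin{lem}\label{Lem:isotopy}
Every $g\in\Gn(N)$ is the end of an isotopy $g_t$ supported in a compact subset of $S$.
\end{lem}

\begin{proof}
Among the $\omega$-preserving diffeomorphisms that are the identity near $\partial N$, those admitting such an isotopy form a subgroup. Fix a Riemannian metric on the double of $N$ and extend diffeomorphisms by the identity. If $g$ is $C^1$-close to the identity, then $g_t(x)=\exp_x(t\exp_x^{-1}g(x))$ is an isotopy fixing every fixed point of $g$. So the subgroup is open, and it contains the identity component.
\end{proof}

\begin{prop}\label{Prop:kernel}
We have $\ker(\Fluxn)=\Ham(S)$.
\end{prop}

\begin{proof}
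For a compactly supported isotopy $k_t$ of $S$ generated by $X_t$, Cartan's formula reads
\begin{equation}\label{eq:cartan}
\frac{d}{dt}k_t^*\eta=k_t^*\big(i(X_t)\omega+d(\eta(X_t))\big).
\end{equation}
If $i(X_t)\omega=dH_t$ for a Hamiltonian $H$, then integration in $t$ gives \eqref{eq:zeroflux} for $k_1$. Hence $\Ham(S)\subset\ker(\Fluxn)$.

Conversely, let $g\in\ker(\Fluxn)$. Take $f$ as in \eqref{eq:zeroflux}, and take $g_t$ as in Lemma~\ref{Lem:isotopy}, supported in a compact set $C\subset S$. For $s,t\in[0,1]$, put
\[
\eta_{s,t}=(1-s)\eta+s\,g_t^*\eta .
\]
Then $d\eta_{s,t}=(1-s)\omega+s\,g_t^*\omega$ is an area density. So the equation
\[
i(Y_{s,t})\,d\eta_{s,t}=\eta-g_t^*\eta
\]
defines a vector field $Y_{s,t}$ supported in $C$. Let $\mu_{s,t}$ be its flow in the variable $s$, with $\mu_{0,t}=\id$. By Cartan's formula and the choice of $Y_{s,t}$,
\[
\frac{\partial}{\partial s}\,\mu_{s,t}^*\eta_{s,t}=d\,\mu_{s,t}^*\big(\eta_{s,t}(Y_{s,t})\big).
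\]
Integrating in $s$, we find that $k_t=g_t\,\mu_{1,t}$ satisfies
\[
k_t^*\eta-\eta=dP_t,\qquad P_t=\int_0^1\mu_{s,t}^*\big(\eta_{s,t}(Y_{s,t})\big)\,ds .
\]
Here $k_0=\id$, and both $k_t$ and $P_t$ are smooth in $t$ and supported in $C$. By \eqref{eq:cartan}, the generator $X_t$ of $k_t$ satisfies
\[
i(X_t)\omega=d\big((k_t^{-1})^*\partial_tP_t-\eta(X_t)\big).
\]
Hence $k_1\in\Ham(S)$. Finally, at $t=1$ we have $d\eta_{s,1}=\omega$ and $i(Y_{s,1})\omega=df$. Thus $\mu_{1,1}=\varphi_f^1$, and $g=k_1(\varphi_f^1)^{-1}\in\Ham(S)$.
\end{proof}

\section{Fragmentation Lemma on $\Ham(S)$}\label{Sec:frag}

A twisted function can be multiplied by an ordinary cut-off function. For this reason Banyaga's fragmentation argument does not need an orientation.

\begin{lem}[Fragmentation lemma]\label{Lem:frag}
For every open cover $\mathcal U$ of $S$, the subgroups $\Ham(U)$ with $U\in\mathcal U$ generate $\Ham(S)$.
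\end{lem}

\begin{proof}
Let $H$ be a Hamiltonian supported in a compact set $C$. Choose ordinary functions $\rho_1,\dots,\rho_n$ whose sum is $1$ on $C$, such that $\rho_j$ has compact support $C_j$ in some $U_j\in\mathcal U$. For $0\le j\le n$, let $\psi^j_{a,t}$ be the flow of $(\rho_1+\dots+\rho_j)H$ from time $a$ to time $t$. Thus $\psi^0_{a,t}=\id$ and $\psi^n_{0,1}=\varphi_H^1$. By compactness, there is $\varepsilon>0$ such that
\[
(\psi^{j-1}_{a,t})^{-1}(C_j)\subset U_j\qquad\text{whenever } 1\le j\le n \text{ and } |t-a|\le\varepsilon .
\]
Let $[a,b]\subset[0,1]$ have length at most $\varepsilon$. By \eqref{eq:difference}, the isotopy $\tau^j_t=(\psi^{j-1}_{a,t})^{-1}\psi^j_{a,t}$, $t\in[a,b]$, is generated by $(\psi^{j-1}_{a,t})^*(\rho_jH_t)$. This Hamiltonian is supported in a compact subset of $U_j$, so $\tau_b^j\in\Ham(U_j)$. Now $\psi^n_{a,b}=\tau^1_b\cdots\tau^n_b$, and $\varphi_H^1$ is a finite product of such maps $\psi^n_{a,b}$.
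\end{proof}

\section{Simplicity of $\ker(\Fluxn)$}\label{Sec:simplicity}

\begin{proof}[Proof of Theorem~\ref{Thm:ham}]
In a disk, cut-offs of linear Hamiltonians move a given point to all nearby points. So the orbits of $\Ham(S)$ are open, and $\Ham(S)$ acts transitively on the connected surface $S$. In particular, it is non-trivial.

Let $M$ be a non-trivial normal subgroup, and let $q\colon\Ham(S)\to Q=\Ham(S)/M$ be the quotient map. We must show that $q$ is trivial. Call a disk $U$ \emph{small} if $\varphi(U)\cap U=\varnothing$ for some $\varphi\in M$. By normality and transitivity, every point is moved by an element of $M$. Hence the small disks form a basis of the topology of $S$.

Let $U$ be a small disk, displaced by $\varphi\in M$, and let $u,v\in\Ham(U)$. The maps $\varphi u\varphi^{-1}$ and $v$ have disjoint supports, so $q(u)=q(\varphi u\varphi^{-1})$ commutes with $q(v)$. By Theorem~\ref{Thm:Banyaga}, each orientation $o$ of $U$ therefore determines a unique homomorphism $c_{U,o}\colon\RR\to Q$ such that
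\[
q|_{\Ham(U)}=c_{U,o}\circ\Cal_{U,o}.
\]
Uniqueness and \eqref{eq:calabi} give
\begin{equation}\label{eq:c}
c_{V,o}=c_{U,o}\ \text{ for every disk }V\subset U,\qquad c_{U,-o}(t)=c_{U,o}(-t).
\end{equation}

To a point $(x,o)$ of the orientation cover $\widehat S$, assign the homomorphism $c_{U,o}$, where $U$ is a small disk containing $x$, oriented by $o$. The intersection of two such disks contains a third one. By the first identity in \eqref{eq:c}, the assignment is therefore well defined, and it is locally constant by construction. Since $S$ is non-orientable, $\widehat S$ is connected, so all the $c_{U,o}$ are equal to one homomorphism $c$. The second identity in \eqref{eq:c} now yields
\[
c(t)=c(t/2)\,c(t/2)=c(t/2)\,c(-t/2)=1 .
\]
Thus $q$ is trivial on $\Ham(U)$ for every small disk $U$. These subgroups generate $\Ham(S)$ by Lemma~\ref{Lem:frag}, so $q$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:simplicity}]
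By Proposition~\ref{Prop:kernel}, $\ker(\Fluxn)=\Ham(\Int N)$. The surface $\Int N$ is connected and non-orientable, so Theorem~\ref{Thm:ham} applies.
\end{proof}

\begin{thebibliography}{Bow11}

\bibitem[Ban78]{Banyaga78}
A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem[Ban97]{Banyaga97}
A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Mathematics and its Applications 400, Kluwer, Dordrecht, 1997.

\bibitem[Bow11]{Bowden}
J.~Bowden, \emph{Flat structures on surface bundles}, Algebr. Geom. Topol. \textbf{11} (2011), 2207--2235.

\bibitem[Bra26]{Brandenbursky}
M.~Brandenbursky, \emph{Quasimorphisms and bounded cohomology of transformation groups of nonorientable surfaces}, arXiv:2611.02847 (2026).

\bibitem[CE12]{CE}
K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, Providence, RI, 2012.

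\bibitem[Eps70]{Epstein}
D.~B.~A.~Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem[Fat80]{Fathi}
A.~Fathi, \emph{Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 45--93.

\bibitem[HR99]{HR}
S.~Haller and T.~Rybicki, \emph{On the group of diffeomorphisms preserving a locally conformal symplectic structure}, Ann. Global Anal. Geom. \textbf{17} (1999), 475--502.

\bibitem[IKK23]{IKK}
A.~Izosimov, B.~Khesin and I.~Kirillov, \emph{Coadjoint orbits of area-preserving diffeomorphisms of non-orientable surfaces}, arXiv:2304.09354 (2023).

\bibitem[KM25]{KM}
K.~Kim and S.~Maruyama, \emph{The Euler class and flux homomorphisms under non-orientability}, arXiv:2508.12874 (2025).

\bibitem[Mos65]{Moser}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

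\bibitem[Tsu00]{Tsuboi}
T.~Tsuboi, \emph{The Calabi invariant and the Euler class}, Trans. Amer. Math. Soc. \textbf{352} (2000), 515--524.

\end{thebibliography}

\end{document}
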